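\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\sq}{\subseteq}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{st}
\DeclareMathOperator{\Aut}{Aut}
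\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Divisible cube complexes and fixed subgroups in RAAGs: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fioravanti, a group is the fundamental group of a divisible compact special cube complex exactly when it is the fixed subgroup of a pure untwisted automorphism of a right-angled Artin group (RAAG) whose outer class has finite order. We give a short and elementary proof. Both implications rest on one lemma about reduced words, and neither Outer Space nor Nielsen realisation is used.

The proof also shows that the finite-order assumption can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Which groups occur as the fixed subgroup $\Fix(\varphi)$ of an automorphism $\varphi$ of a group in a given class? For free groups of finite rank, the answer is classical: $\Fix(\varphi)$ has finite rank by Gersten \cite{Ger87}, and this rank is at most that of the ambient group by Bestvina and Handel \cite{BH92}.

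For right-angled Artin groups (RAAGs), it is reasonable to concentrate on \emph{pure untwisted} automorphisms, which are the products of inversions, partial conjugations and folds. Every automorphism of a finitely generated free group is of this kind. Fioravanti proved that the fixed subgroups of these automorphisms are special \cite[Theorem~C]{Fio24}. In the finite-order case, he went on to determine exactly which special groups appear \cite[Theorem~A]{Fio23}. His answer is in terms of \emph{divisible} cube complexes, in which families of disjoint hyperplanes suffice to cut vertices off from one another and from half-carriers (Definition~\ref{defn:divisible}).

The purpose of this note is to give a simpler proof of that result, which is the equivalence of (1) and~(2) below. Condition~(3) comes at no additional cost.

\begin{thmintro}\label{thm:main}
For every group $H$, these three conditions are equivalent:
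\begin{enumerate}
\item $H\cong\pi_1(Q)$ for a divisible, compact, special cube complex $Q$;
\item $H\cong\Fix(\varphi)$ for a pure untwisted automorphism $\varphi$ of some RAAG $A_{\G}$ such that $[\varphi]\in\Out(A_{\G})$ has finite order;
\item $H\cong\Fix(\varphi)$ for a pure untwisted automorphism $\varphi$ of some RAAG.
\end{enumerate}
\end{thmintro}

The implication $(2)\Ra(3)$ is trivial, $(1)\Ra(2)$ is Theorem~\ref{thm:involution}, and $(3)\Ra(1)$ is Proposition~\ref{prop:converse}. The automorphism in Theorem~\ref{thm:involution} has order $2$, so we obtain a consequence that seems to be new.

\begin{corintro}
The fixed subgroup of any pure untwisted automorphism of a RAAG is isomorphic to the fixed subgroup of a pure untwisted involution of a (possibly different) RAAG.
\end{corintro}

The only earlier proof of $(1)\Leftrightarrow(2)$ known to us is the one in \cite{Fio23}. For $(1)\Ra(2)$, it builds two auxiliary cube complexes around $Q$ and shows that they collapse to Salvetti complexes. For $(2)\Ra(1)$, it first uses centralisers and coarse medians to make $\varphi$ itself of finite order. It then invokes the realisation theorem of Bregman, Charney and Vogtmann \cite{BCV} and studies fixed sets inside the Salvetti blowups of \cite{CSV17}. None of these steps is needed here. We rely only on the word problem in RAAGs, the basics of special cube complexes, and the correspondence between median algebras and $\CAT$ cube complexes.

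\medskip
Here is the idea. Divisibility means that the vertices of $Q$ can be named by strings of bits, so that edges of a given colour exist exactly where certain bits have prescribed values, and always change the string in the same way. From these data one writes down an involution, and computes its fixed subgroup by induction on word length.

In the other direction, we factor $\varphi=\s_k\circ\dots\circ\s_1$ into elementary involutions, with $\s_i$ inverting a generator $m_i$, and consider
\[ M=\big\{\,(p_i)_{i\in\Z/k\Z}\in A_{\G}^k \ \big|\ p_{i+1}\in\{\s_i(p_i),\ \s_i(p_i)m_i\}\text{ for all } i\,\big\}. \]
This set is closed under medians, so it is the vertex set of a $\CAT$ cube complex. The group $\Fix(\varphi)$ acts freely on it, and orbits are classified by the $k$ bits that record which of the two options occurs for each $i$. These same bits make the quotient divisible.

\medskip
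Several ideas are borrowed. The involution in Theorem~\ref{thm:involution} is an algebraic form of Fioravanti's (see \cite[Example~3.16]{Fio23} and the variant in a footnote to \cite[Section~3.2]{Fio23}); what changes is the computation of its fixed subgroup. Our elementary involutions are Whitehead automorphisms \cite{Day09,CSV17} up to an inversion, and the relation between $p_i$ and $p_{i+1}$ is modelled on the two collapses of a two-vertex blowup in \cite{CSV17}. Studying fixed points through pairs of collapsing maps goes back to Gersten \cite{Ger87}, and distinguishing cosets of $\Fix(\varphi)$ by the error $g^{-1}\varphi(g)$ goes back to Goldstein and Turner \cite{GT86}. Fixed subgroups were cubulated by means of other median subalgebras in \cite[Theorem~B]{Fio24}. Finally, the description by bits is inspired by safe Petri nets, which Chalopin and Chepoi related to special cube complexes \cite{CC}.

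\section{Preliminaries}

\subsection{Words and medians}

Let $\G$ be a finite simplicial graph. The \emph{letters} of $A_{\G}$ are the elements of $\G^{\pm}=\{v^{\pm1}\mid v\in\G^{(0)}\}$. Two letters are \emph{adjacent} if the underlying vertices span an edge of $\G$. A word is \emph{reduced} if it is a shortest representative of its element $g$, and its length is then denoted by $|g|$. We say that $u$ is a \emph{prefix} of $g$, or that $g$ \emph{begins with} $u$, if $|g|=|u|+|u^{-1}g|$.

We use the following standard facts \cite{Ser89,HM95}. Any word can be turned into any reduced word for the same element by \emph{swaps} $ss'\to s's$ of adjacent letters and \emph{cancellations} of subwords $ss^{-1}$. In particular, it makes sense to speak of the letters of an element. The group $A_{\G}$ is torsion-free, and the centraliser of a vertex $m$ is $\langle m\rangle\times A_{\lk(m)}$.

For a vertex $t$ and a word $W$, let $\rho_t(W)$ be the exponent sum of $t$ in the longest initial segment of $W$ with letters in $\St(t)^{\pm}$. This number is unaffected by swaps, and by cancellations of letters in $\St(t)^{\pm}$. We define $\rho_t(g)$ using any reduced word for $g$. Then $g$ begins with $t$ if and only if $\rho_t(g)>0$, and with $t^{-1}$ if and only if $\rho_t(g)<0$.

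The universal cover of the Salvetti complex is a $\CAT$ cube complex with vertex set $A_{\G}$. The points \emph{between} $p$ and $pw$ are the points $pu$ with $u$ a prefix of $w$. Any three points $r_1,r_2,r_3\in A_{\G}$ have a \emph{median} $\mu(r_1,r_2,r_3)$, the only point that lies between each two of them. Thus
\begin{equation}\label{eq:median}
p=\mu(r_1,r_2,r_3)\iff\text{no two of $p^{-1}r_1,\ p^{-1}r_2,\ p^{-1}r_3$ begin with the same letter.}
\end{equation}
A direct power $A_{\G}^k$ is again a RAAG, in which prefixes and medians are computed coordinatewise.

A \emph{median subalgebra} is a nonempty subset closed under $\mu$. The next statement is an instance of the classical correspondence between discrete median algebras, median graphs and $\CAT$ cube complexes \cite{BH83,Che00,Rol98}.

\begin{thm}\label{thm:duality}
Let $M\sq A_{\G}$ be a median subalgebra. Join two distinct points of $M$ by an edge if no third point of $M$ lies between them, and fill in every subgraph isomorphic to the $1$--skeleton of a cube. The result is a $\CAT$ cube complex $X(M)$ whose median operator is the restriction of $\mu$.
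\end{thm}

Edges of $X(M)$ can be long in $A_{\G}$, but squares have the expected shape.

\begin{lem}\label{lem:rectangle}
If a square of $X(M)$ has sides $(p,pu)$ and $(p,pw)$, then every letter of $u$ is adjacent to every letter of $w$, and the fourth vertex is $puw=pwu$.
\end{lem}
\begin{proof}
Each of the four vertices lies between its two neighbours, so no hyperplane in the universal cover of the Salvetti complex separates it from both. Hence a hyperplane that separates some of the four vertices splits them into two pairs of neighbours. This can happen in two ways, and hyperplanes of different types cross, so they are labelled by adjacent generators. Let $U$ and $V$ be the sets of generators labelling the two types, so that $u\in\langle U\rangle$ and $w\in\langle V\rangle$. The fourth vertex is $puw'=pwu'$ with $u'\in\langle U\rangle$ and $w'\in\langle V\rangle$. As $\langle U,V\rangle=\langle U\rangle\times\langle V\rangle$, we get $u'=u$ and $w'=w$.
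\end{proof}

\subsection{Special cube complexes}\label{subsec:special}

All our cube complexes are connected and non-positively curved. A \emph{labelling} of a cube complex $Q$ by a graph $\G$ assigns a letter of $\G^{\pm}$ to each oriented edge so that:
\begin{enumerate}
\item[(L1)] reversing an edge inverts its label, and parallel sides of a square have equal labels;
\item[(L2)] distinct oriented edges leaving a vertex have distinct labels;
\item[(L3)] two edges leaving a vertex span a square if and only if their labels are adjacent.
\end{enumerate}
This is the same as a cubical local isometry from $Q$ to the Salvetti complex of $A_{\G}$. In particular, reading labels along loops embeds $\pi_1(Q)$ in $A_{\G}$. A compact cube complex is \emph{special} if it has a labelling. By \cite{HW08}, this amounts to hyperplanes being embedded and $2$--sided, without direct self-osculations or inter-osculations. A labelling is \emph{minimal} if each vertex of $\G$ is used by an edge of $Q$, and each edge of $\G$ by a square.

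Labellings are equivalent to the \emph{special colourings} of \cite[Definition~2.2]{Fio23}. Such a colouring gives a letter to each oriented hyperplane of a special cube complex, subject to three rules: (i)~opposite orientations get inverse letters; (ii)~distinct oriented hyperplanes with the same letter have disjoint positive half-carriers; (iii)~hyperplanes whose carriers meet cross exactly when their letters are adjacent. Give each oriented edge the letter of its dual oriented hyperplane. Then (i), (ii), (iii) follow from (L1), (L2), (L3), respectively. Conversely, they imply (L1)--(L3) because hyperplanes are embedded and neither directly self-osculate nor inter-osculate.

The \emph{colour} of a hyperplane is the vertex of $\G$ underlying its two letters. An \emph{$s$--edge} is an oriented edge labelled $s$. We write $C(s)$ for the union of the positive half-carriers of the oriented hyperplanes with letter $s$, and $D(s)$ for the set of initial vertices of $s$--edges. Thus $C(s)$ is a subcomplex with vertex set $D(s^{-1})$.

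\subsection{Automorphisms of RAAGs}

The group $U^0(A_{\G})\leq\Aut(A_{\G})$ of \emph{pure untwisted} automorphisms is generated by the following maps, where $m\in\G^{(0)}$ and generators that are not mentioned are fixed:
\begin{itemize}
\item the \emph{inversion} $\iota_m\colon m\mapsto m^{-1}$;
\item the \emph{partial conjugation} $v\mapsto mvm^{-1}$ of all vertices $v$ in one component of $\G-\St(m)$;
\item the \emph{fold} $v\mapsto vm$, for one vertex $v\neq m$ with $\lk(v)\sq\lk(m)$.
\end{itemize}
It contains the inner automorphisms, so membership depends only on the outer class. We will use a different generating set.

\begin{defn}[Reflection]\label{defn:reflection}
Let $T=\{t_1,\dots,t_n\}$ be a clique of $\G$, and write $t^x=t_1^{x_1}\cdots t_n^{x_n}$ for $x\in\Z^n$. Suppose that each letter $s\notin T^{\pm}$ is given a vector $a(s)\in\{0,1\}^n$ so that, for every $i$:
\begin{enumerate}
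\item[(R1)] $a_i(s)=0$ if $s$ is adjacent to $t_i$;
\item[(R2)] $a_i(s)=a_i(s')$ if $s$ and $s'$ are adjacent to each other and neither is adjacent to $t_i$.
\end{enumerate}
The associated \emph{reflection in $T$} is defined by
\begin{equation}\label{eq:reflection}
\s(t_i)=t_i^{-1},\qquad\qquad \s(s)=t^{a(s)}\,s\,t^{-a(s^{-1})}\quad\text{for } s\notin T^{\pm}.
\end{equation}
\end{defn}

\begin{lem}\label{lem:generators}
Formulas~\eqref{eq:reflection} define an element $\s\in U^0(A_{\G})$ with $\s^2=\id$. Every element of $U^0(A_{\G})$ is a product of reflections in single vertices.
\end{lem}
\begin{proof}
Let $C$ be a component of $\G-\St(t_i)$. Either $C$ contains an edge, and then $a_i$ is constant on $C^{\pm}$ by (R2), or $C$ is a single vertex, whose link lies in $\lk(t_i)$. In both cases, sending each $v\in C$ to $t_i^{a_i(v)}vt_i^{-a_i(v^{-1})}$ and fixing the other generators is a product of powers of a partial conjugation and, in the second case, a fold. Inverting all the $t_i$ and then applying these maps, for all $i$ and $C$, gives $\s$. That $\s^2=\id$ is immediate from~\eqref{eq:reflection}.

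For the second statement, take $T=\{m\}$. The inversion $\iota_m$ is the reflection with $a=0$. If $\psi$ is the partial conjugation of $C$ by $m$, then $\psi\circ\iota_m$ is the reflection for which $a$ is the indicator function of $C^{\pm}$. If $\psi$ is the fold $v\mapsto vm$, then $\psi^{-1}\circ\iota_m$ is the reflection for which $a$ is the indicator function of $\{v^{-1}\}$.
\end{proof}

The next lemma is the one computation with words on which both implications depend.

\begin{lem}\label{lem:key}
Let $\s$ be a reflection in $T$. Suppose that $g,h\in A_{\G}$ and $x,y\in\{0,1\}^n$ satisfy
\begin{equation}\label{eq:key}
t^x h=\s(g)\,t^y,
\end{equation}
and set $z_i:=x_i+\rho_{t_i}(g)+\rho_{t_i}(h)$.
\begin{enumerate}
\item We have $z_i\in\{0,1\}$ for all $i$.
\item If $g$ begins with a letter $s\notin T^{\pm}$, then $z_i=a_i(s)$ whenever $t_i$ is not adjacent to $s$. If moreover $x_i=a_i(s)$ for all these $i$, then $h$ begins with $s$ as well.
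\end{enumerate}
\end{lem}
\begin{proof}
Applying $\s$ to~\eqref{eq:key} gives $t^xg=\s(h)t^y$, so the equation is symmetric in $g$ and $h$.

Let $\nu(g)$ count the letters outside $T^{\pm}$ in a reduced word $W$ for $g$. In the situation of part~(2), choose $W$ to start with $s$. Substituting~\eqref{eq:reflection} letter by letter in $t^{-x}\s(W)t^y$ yields a word $W'$ for $h$, with the same letters outside $T^{\pm}$ as $W$. Thus $\nu(h)\leq\nu(g)$, and equality holds by symmetry. So only letters of $T^{\pm}$ cancel when $W'$ is reduced. As $T$ is a clique, it follows that $\rho_{t_i}(h)=\rho_{t_i}(W')$.

Let $s'$ be the first letter of $W$ outside $\St(t_i)^{\pm}$. On the part of $W$ before $s'$, the substitution inverts the occurrences of $t_i$ and, by (R1), creates no new ones. Hence
\[ \rho_{t_i}(W')=-x_i-\rho_{t_i}(g)+a_i(s'), \]
that is, $z_i=a_i(s')$. If there is no such letter $s'$, the same count gives $z_i=y_i$. This proves part~(1) and the first half of part~(2).

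Under the last hypothesis, the initial piece $t^{-x}t^{a(s)}s$ of $W'$ equals $s\,t^{a(s)-x}$ in $A_{\G}$, and so $\nu(s^{-1}h)<\nu(h)$. Thus $s^{-1}$ followed by a reduced word for $h$ is not reduced, which means that $h$ begins with $s$.
\end{proof}

\section{Fixed subgroups of pure untwisted automorphisms}

We now prove Theorem~\ref{thm:main}. Subsection~\ref{subsec:divisible} restates divisibility in terms of bits. Subsection~\ref{subsec:involution} then gives the implication $(1)\Ra(2)$, and Subsection~\ref{subsec:converse} the implication $(3)\Ra(1)$.

\subsection{Divisible cube complexes}\label{subsec:divisible}

In our notation, \cite[Definitions~3.2 and~3.3]{Fio23} read as follows.

\begin{defn}[Divisible]\label{defn:divisible}
A compact special cube complex $Q$ is \emph{divisible} if it has a minimal labelling and partitions $Q=\mc{H}_i^-\sqcup\mc{H}_i^0\sqcup\mc{H}_i^+$, for $1\leq i\leq n$, with the properties below. Here a partition \emph{separates} two sets if one lies in $\mc{H}_i^-$ and the other in $\mc{H}_i^+$.
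\begin{enumerate}
\item $\mc{H}_i^0$ is the union of all hyperplanes with colour in some set, and no two of these hyperplanes meet.
\item Every component of $Q-\mc{H}_i^0$ lies in $\mc{H}_i^-$ or in $\mc{H}_i^+$.
\item If the colour $v$ occurs in $\mc{H}_i^0$, then the $i$--th partition separates $C(v)$ from $C(v^{-1})$.
\item Any two vertices are separated by some partition. So are $x$ and $C(s)$, for every letter $s$ and every vertex $x\notin C(s)$.
\end{enumerate}
\end{defn}

\begin{defn}[Coordinates]
A \emph{coordinate system} on a compact cube complex $Q$ consists of a minimal labelling and an identification of $Q^{(0)}$ with a subset of some $\{0,1\}^n$ such that, for every letter $s$:
\begin{enumerate}
\item[(C1)] the vector $y-x\in\Z^n$ is the same for all $s$--edges, where $x$ and $y$ are the initial and terminal vertex;
\item[(C2)] $D(s)$ is cut out of $Q^{(0)}$ by prescribing the values of some of the coordinates.
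\end{enumerate}
\end{defn}

Let $I(s)$ be the set of indices $i$ such that $x_i$ is constant on $D(s)$. By (C1), we have $I(s)=I(s^{-1})$, and $s$--edges only change coordinates in $I(s)$. Condition~(C2) says that a vertex lies in $D(s)$ as soon as it agrees with the points of $D(s)$ on $I(s)$.

\begin{lem}\label{lem:coordinates}
A compact cube complex is special and divisible if and only if it has a coordinate system.
\end{lem}
\begin{proof}
Given partitions as in Definition~\ref{defn:divisible}, set $x_i=0$ for vertices $x\in\mc{H}_i^-$ and $x_i=1$ for vertices $x\in\mc{H}_i^+$. By~(1), either no $s$--edge meets $\mc{H}_i^0$ or all of them do. In the first case they all preserve $x_i$ by~(2), and in the second they all change it in the same direction by~(3). This is (C1). The two halves of~(4) give injectivity and (C2).

Conversely, consider a coordinate system. Two consecutive sides of a square cannot both change $x_i$. Indeed, if a side labelled $s$ changes it, then $i\in I(s)$, while each of the two neighbouring sides has both endpoints in $D(s)$ or both in $D(s^{-1})$. Parallel sides change $x_i$ by the same amount, so $x_i$ varies in at most one direction of each cube. It therefore extends to a continuous map $f_i\colon Q\to[0,1]$ that is affine on cubes.

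Let $\mc{H}_i^-$, $\mc{H}_i^0$, $\mc{H}_i^+$ be the sets where $f_i<\frac12$, $f_i=\frac12$, $f_i>\frac12$, ignoring the indices for which $f_i$ is constant. The set $\mc{H}_i^0$ is the union of the hyperplanes whose colour changes $x_i$, and it contains at most one midcube of each cube. This gives~(1), and~(2) holds by continuity. A subcomplex lies in $\mc{H}_i^{\pm}$ as soon as its vertices do, so (3) follows from (C1), and (4) from injectivity and (C2).
\end{proof}

\subsection{The involution}\label{subsec:involution}

Let $Q$ have a coordinate system, with labelling graph $\G$ and $Q^{(0)}\sq\{0,1\}^n$. After possibly adding a constant coordinate and replacing some $x_i$ with $1-x_i$, we can assume that $n\geq1$ and $0\in Q^{(0)}$.

Form a graph $\Lambda$ from $\G$ by adding a clique $T=\{t_1,\dots,t_n\}$ and joining $t_i$ to $v\in\G$ exactly when $i\notin I(v)$. For $s\in\G^{\pm}$, let $a_i(s)$ be the value of $x_i$ on $D(s)$ if $i\in I(s)$, and let $a_i(s)=0$ otherwise. Then (R1) holds by definition. If $s$ and $s'$ are adjacent, minimality provides a square with a corner in $D(s)\cap D(s')$, which gives (R2). Let $\s\in U^0(A_{\Lambda})$ be the resulting reflection in $T$. It has order $2$.

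\begin{thm}\label{thm:involution}
We have $\Fix(\s)\cong\pi_1(Q)$.
\end{thm}
\begin{proof}
Consider an $s$--edge from $x$ to $y$. The vectors $x-a(s)$ and $y-a(s^{-1})$ vanish on $I(s)$ and coincide outside it. Since $t_i$ commutes with $s$ for $i\notin I(s)$, we obtain
\begin{equation}\label{eq:edge}
\s(s)=t^x\,s\,t^{-y}.
\end{equation}
Multiplying along a loop based at $0$ shows that the subgroup $\pi_1(Q,0)\leq A_{\G}\leq A_{\Lambda}$ is contained in $\Fix(\s)$. The opposite inclusion is the case $x=0$ of the following.

\smallskip
{\bf Claim.} \emph{If $x\in Q^{(0)}$ and $g\in A_{\Lambda}$ satisfy $t^xg=\s(g)$, then $g$ is read along a path from $x$ to $0$.}

\smallskip
We induct on $|g|$. If $g=1$, then $x=0$. Otherwise, apply Lemma~\ref{lem:key} with $h=g$ and $y=0$. By part~(1), we have $x_i+2\rho_{t_i}(g)\in\{0,1\}$, so $\rho_{t_i}(g)=0$ and $z_i=x_i$ for all $i$. Hence $g=sg'$ with $s\in\G^{\pm}$ and $|g'|<|g|$. By part~(2), we have $x_i=a_i(s)$ for all $i\in I(s)$. So (C2) provides an $s$--edge from $x$ to some vertex $x'$. Equation~\eqref{eq:edge} now gives $t^{x'}g'=\s(g')$, and the inductive hypothesis applies.
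\end{proof}

\subsection{The converse}\label{subsec:converse}

It remains to prove the following, where no assumption is made on the order of $\varphi$.

\begin{prop}\label{prop:converse}
If $\varphi\in U^0(A_{\G})$, then $\Fix(\varphi)\cong\pi_1(Q)$ for a divisible compact special cube complex $Q$.
\end{prop}

The main point is that the graph of a reflection in a vertex, together with one translate, is closed under medians.

\begin{lem}\label{lem:R}
If $\s$ is a reflection in a single vertex $m$, then $R:=\{(g,\s(g)m^x)\mid g\in A_{\G},\ x\in\{0,1\}\}$ is a median subalgebra of $A_{\G}\times A_{\G}$.
\end{lem}
\begin{proof}
Given $r_1,r_2,r_3\in R$, choose a point $p=(p_1,\s(p_1)m^x)\in R$ minimising $\sum_j|p^{-1}r_j|$. Note that
\begin{equation}\label{eq:R}
p\cdot(g,h)\in R\iff m^xh=\s(g)m^y\ \text{ for some } y\in\{0,1\}.
\end{equation}
In particular, setting $e:=m^{1-2x}$, both $p\cdot(e,1)$ and $p\cdot(1,e)$ lie in $R$.

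Suppose that $p\neq\mu(r_1,r_2,r_3)$. By~\eqref{eq:median}, two of the elements $p^{-1}r_j$ begin with the same letter. Exchanging the two factors preserves $R$, so we can assume that this letter is $(s,1)$. We will find a common prefix $c\neq1$ of these two elements with $pc\in R$. Replacing $p$ with $pc$ then lowers the sum by at least $2|c|-|c|>0$, a contradiction.

Let $(g,h)$ be either of the two elements. By~\eqref{eq:R}, Lemma~\ref{lem:key} applies to it. There are four cases, which depend only on $s$ and $x$.
\begin{itemize}
\item If $s=e$, take $c=(e,1)$.
\item If $s=e^{-1}$, then $\rho_m(g)$ and $1-2x$ have opposite signs. Lemma~\ref{lem:key}(1) gives $\rho_m(g)+\rho_m(h)\in\{0,1-2x\}$, so $h$ begins with $e$. Take $c=(1,e)$.
\item If $s\notin\St(m)^{\pm}$ and $a(s)\neq x$, then $\rho_m(g)=0$, and Lemma~\ref{lem:key}(2) gives $\rho_m(h)=1-2x$. Again $h$ begins with $e$, and we take $c=(1,e)$.
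\item Otherwise, either $s$ is adjacent to $m$ or $a(s)=x$. Then $h$ begins with $s$ by Lemma~\ref{lem:key}(2). Take $c=(s,s)$, which satisfies~\eqref{eq:R} with $y=x$ or $y=a(s^{-1})$, respectively. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
We can assume that $\G\neq\emptyset$. By Lemma~\ref{lem:generators}, write $\varphi=\s_k\circ\dots\circ\s_1$, where $k\geq1$ and $\s_i$ is a reflection in a vertex $m_i$. Indices are read modulo $k$.

\smallskip
{\bf Step~1: the cube complex.} Let $M$ be the set of those $p\in A_{\G}^k$ for which there is a vector $\eps(p)\in\{0,1\}^k$, necessarily unique, with
\[ p_{i+1}=\s_i(p_i)\,m_i^{\eps_i(p)}\quad\text{for all } i. \]
The set $M$ contains the identity. It is a median subalgebra by Lemma~\ref{lem:R}, since each projection $p\mapsto(p_i,p_{i+1})$ preserves medians.

The subset $K:=\eps^{-1}(0)$ is a subgroup of $A_{\G}^k$, and $p\mapsto p_1$ maps it isomorphically onto $\Fix(\varphi)$. Left multiplication by $K$ preserves $M$ and $\eps$. Conversely, $\eps(p)=\eps(q)$ implies $qp^{-1}\in K$. Being torsion-free and acting freely on vertices, $K$ acts freely on the complex $X(M)$ of Theorem~\ref{thm:duality}. So $Q:=K\backslash X(M)$ is a non-positively curved cube complex with $\pi_1(Q)\cong\Fix(\varphi)$, and $\eps$ identifies $Q^{(0)}$ with a subset of $\{0,1\}^k$.

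Suppose that $(p,pw)$ and $(p,pw')$ are edges of $X(M)$, and that $w$ and $w'$ begin with the same letter. The point $\mu(p,pw,pw')\in M$ differs from $p$ by~\eqref{eq:median}, and it lies between the endpoints of each edge. Hence it equals both $pw$ and $pw'$. As there are finitely many letters, $X(M)$ is locally finite and $Q$ is compact.

By Lemma~\ref{lem:coordinates}, it now suffices to find a labelling that makes $\eps$ a coordinate system.

\smallskip
{\bf Step~2: edges.} For $p\in M$ and $w\in A_{\G}^k$, we have $pw\in M$ if and only if each equation
\begin{equation}\label{eq:step}
m_i^{\eps_i(p)}\,w_{i+1}=\s_i(w_i)\,m_i^{y_i}
\end{equation}
has a solution $y_i\in\{0,1\}$, and then $\eps(pw)=y$. Comparing exponent sums of $m_i$, we see that the difference $\delta(w):=\eps(pw)-\eps(p)$ depends only on $w$. Set
\[ J(w):=\{\,i\mid w_i\text{ and }w_{i+1}\text{ do not both lie in }A_{\lk(m_i)}\,\}. \]
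For $i\notin J(w)$, equation~\eqref{eq:step} just says that $w_{i+1}=w_i$ and $y_i=\eps_i(p)$. Therefore $\delta(w)$ vanishes outside $J(w)$, and whether $pw$ lies in $M$ depends only on $w$ and the restriction $\eps(p)|_{J(w)}$. Every prefix $u$ of $w$ has $J(u)\sq J(w)$, so the same data also decide which points between $p$ and $pw$ lie in $M$. This proves:
\begin{enumerate}
\item[$(*)$] \emph{If $(p,pw)$ is an edge, $q\in M$, and $\eps(q)$ agrees with $\eps(p)$ on $J(w)$, then $(q,qw)$ is an edge.}
\end{enumerate}

Label the oriented edge $(p,pw)$ by the pair $\big(w,\,\eps(p)|_{J(w)}\big)$. Labels are $K$--invariant, so they descend to $Q$ and are finite in number. Condition~(C1) holds because $\delta(w)$ depends only on $w$, and (C2) holds by~$(*)$. The label of an edge determines that of its reverse, namely $\big(w^{-1},(\eps(p)+\delta(w))|_{J(w)}\big)$, and the two differ since $w\neq w^{-1}$. We regard them as mutually inverse letters.

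\smallskip
{\bf Step~3: squares.} By Lemma~\ref{lem:rectangle}, a square of $X(M)$ has vertices $p,pu,puw,pw$, where all letters of $u$ are adjacent to all letters of $w$. We claim:
\begin{enumerate}
\item[$(**)$] \emph{$\delta(u)$ vanishes on $J(w)$, and $\delta(w)$ vanishes on $J(u)$.}
\end{enumerate}
By symmetry, it is enough to prove the first half. Suppose that $\delta_i(u)\neq0$, and so $i\in J(u)$. The edges $(p,pw)$ and $(pu,puw)$ start at different values of $\eps_i$. They change it by the same amount, so $\delta_i(w)=0$. The two corresponding instances of~\eqref{eq:step} say that $w_{i+1}=\s_i(w_i)$ and that this element commutes with $m_i$. Hence
\[ w_{i+1}=m_i^{r}\ell\quad\text{and}\quad w_i=m_i^{-r}\ell,\qquad\text{with } r\in\Z,\ \ell\in A_{\lk(m_i)}. \]
If $r\neq0$, then all letters of $u_i$ and $u_{i+1}$ are adjacent to $m_i$, contradicting $i\in J(u)$. So $r=0$ and $i\notin J(w)$, which proves~$(**)$.

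Let $\Delta$ be the graph with a vertex for each pair of mutually inverse labels, two vertices being joined if they occur on consecutive sides of a square. It has no loops, since $u\neq w^{\pm1}$ in a square. We check that our labels form a labelling by $\Delta$, which is then minimal by construction. The conditions are local, so we work in $X(M)$.

Parallel sides of a square have equal labels by~$(**)$, so (L1) holds. Condition~(L2) holds because the label of $(p,pw)$ records $w$. One direction of (L3) is the definition of $\Delta$. For the other, let $(q,qu)$ and $(q,qw)$ be edges with adjacent labels. The four corners of a square display all four choices of signs, so these two labels leave a corner of some square. Hence $uw=wu$, $u\neq w^{\pm1}$, and $(**)$ holds for $u$ and $w$. By~$(*)$, both $(qu,quw)$ and $(qw,qwu)$ are edges. We have found a $4$--cycle containing the two given edges, and it bounds a square of $X(M)$.

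Thus $Q$ has a coordinate system, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end with an illustration of the construction and a slight extension.

\begin{ex}
In the free group $\langle m,v\rangle$, let $\s_1=\iota_m$ and let $\s_2$ be the reflection $m\mapsto m^{-1}$, $v\mapsto vm^{-1}$. Their product has infinite order. For $w=(m,m^{-1})$, the points $p$ and $pw$ lie in $M$ both when $p=(v,v)$ and when $p=(1,1)$. In the first case they span an edge of $X(M)$, although $|w|=2$. In the second they do not, as $(m,1)\in M$ lies between them. So being an edge depends on the bits $\eps(p)|_{J(w)}$, which is why the labels record them.
\end{ex}

\begin{rmk}
The same proof applies to the common fixed subgroup of finitely many elements $\varphi_1,\dots,\varphi_r\in U^0(A_{\G})$. Replace the cycle $\Z/k\Z$ with a wedge of $r$ oriented cycles, the $j$--th of which spells a factorisation of $\varphi_j$. Use one factor $A_{\G}$ for each vertex, and one equation and one bit for each edge. Projection to the wedge point identifies $K$ with $\bigcap_j\Fix(\varphi_j)$, and no other part of the argument uses the shape of the indexing graph. In particular, this recovers the statement for finite subgroups of $U^0(A_{\G})$ in \cite[Proposition~3.17]{Fio23}.
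\end{rmk}

\end{document}
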